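\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{resthm}{Residue theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\dt}{\frac{dt}{t}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The Macaulay style formula for toric residues]
{A short proof of the Macaulay style formula for toric residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Andrea and Khetan expressed the toric residue of a generic ample
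system as a quotient of two determinants. The hard step is to show that
a determinant attached to a flag of cones has residue $\pm1$. We prove
this by expanding along one row and applying the residue theorem, which
leaves the same statement in one dimension less. The argument needs no
transformation law, no subdivision of the fan and no local residues at
singular points. We give the rest of the proof in full, and derive the
subresultant version of the formula from the Poisson formula.
\end{abstract}
\maketitle

\section{Introduction}

Toric residues go back to Cox \cite{Cox} and, for divisors of different
classes, to Cattani, Cox and Dickenstein \cite{CCD}. They compute global
residues in the torus \cite{CD}. D'Andrea and Khetan
\cite[Theorem 3.2]{DK} proved that, for ample classes on any projective
toric variety, the residue of a monomial is a minor of an explicit
square matrix divided by the determinant of that matrix. For recent
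developments see \cite{BC,DD}.

Their formula follows by Cramer's rule from two facts. The first is that
the ideal of the system has codimension one in the critical degree. This
has a short proof by a Koszul complex \cite{CoD,DK}. The second, where
most of the work lies, is that a determinant $\Delta$ built from a flag
of cones has residue $\pm1$.

The earlier proofs of the second fact known to us all begin with the
global transformation law \cite[Theorem 0.1]{CCD}, which replaces the
system by monomials, and then modify the variety in order to evaluate
the monomial residue. In \cite{DK} one passes to a simplicial
refinement, singles out a cone in it, compares several \v Cech covers,
and invokes the simplicial case \cite[Theorem 0.2]{CCD}. The shortest
route we know is that of Soprounov \cite{Sop1}, developed further in
\cite{KS}. After the transformation law and a simplicial refinement, it
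applies the residue theorem for orbifolds, computes the local residues
at the fixed points, and counts colored cones with signs.

Here we keep both the generic system and the variety. A row expansion
and the residue theorem show that the residue of $\Delta$ equals, up to
sign, the residue of the same kind of determinant on an invariant
divisor. After $n$ steps we reach a point, where the residue is $1$.
Because the system stays generic, each local residue is taken at a
transversal intersection in the smooth locus, and none of them has to be
evaluated. Apart from the basic toric dictionary \cite{CLS}, our proof
of the quotient formula quotes only general facts on projective
varieties: the trace isomorphism, the residue theorem, Bertini's theorem
and Serre vanishing.

Let us fix the notation. Let $X$ be a projective toric variety of
dimension $n\geq1$, not necessarily simplicial, with fan $\Sigma$ and
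torus $T$. The primitive ray generators $\eta_k$ correspond to the
invariant prime divisors $D_k$ and to the variables $x_k$ of the
homogeneous coordinate ring $S$. Fix ample Cartier classes
$\alpha_0,\dots,\alpha_n$. Let $F_j$ be the generic form of degree
$\alpha_j$, let $u_j$ be its set of coefficients, and put
$u=(u_0,\dots,u_n)$. We embed $\QQ(u)$ in $\CC$ by giving the
coefficients algebraically independent values, and work over $\CC$. The
\emph{critical degree} is $\rho=\sum_j\alpha_j-\sum_k[D_k]$.

Write $\dt=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$ for the
invariant form on $T$. Its divisor on $X$ is $-\sum D_k$. Let
$\omega\cong\OO(-\sum D_k)$ be the canonical sheaf and
$\Tr\colon H^n(X,\omega)\to\CC$ the trace isomorphism. Suppose that
$E_0,\dots,E_n$ are effective divisors with no common point. A rational
$n$-form $\theta$ with poles bounded by $\sum E_j$ is then a \v Cech
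$n$-cocycle of $\omega$ for the cover $\{X\setminus E_j\}$. We denote
the trace of its class by $\Tr(\theta;E_0,\dots,E_n)$. Reordering the
divisors changes at most the sign.

The \emph{toric residue} of $g\in S_\rho$ is
\begin{equation}\label{def}
\Res_F(g)=\Tr\Bigl(\frac{g\prod_kx_k}{F_0\cdots F_n}\,\dt\,;\,
E_0,\dots,E_n\Bigr),\qquad E_j=\{F_j=0\}.
\end{equation}
This is the usual definition, since $(\prod_kx_k)\dt$ is the Euler form.
If some $F_j$ divides $g$, the cocycle has no pole along $E_j$ and is a
coboundary. Thus $\Res_F$ vanishes on
$\langle F_0,\dots,F_n\rangle_\rho$.

Section \ref{flag} contains the induction. Section \ref{formula}
completes the proof of the main result, Theorem \ref{main}, by known
arguments. Section \ref{sub} treats the second main theorem of
\cite{DK}, on subresultants.

\section{An element with residue $\pm1$}\label{flag}

We recall the construction of $\Delta$ from \cite{DK}. Fix cones
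$\{0\}=\sigma_0\subset\sigma_1\subset\dots\subset\sigma_n$ of $\Sigma$
with $\dim\sigma_i=i$, and put
$$
z_i=\prod_{\eta_k\in\sigma_i\setminus\sigma_{i-1}}x_k
\quad(1\le i\le n),\qquad
z_{n+1}=\prod_{\eta_k\notin\sigma_n}x_k .
$$

Every monomial of ample degree is divisible by some $z_i$. Indeed, it
corresponds to a lattice point of a polytope with normal fan $\Sigma$,
and the variables missing from it are those of the normal cone
$\tau\in\Sigma$ at that point. If $\tau=\sigma_n$, then $z_{n+1}$
divides the monomial. Otherwise take the least $i$ with
$\sigma_i\not\subset\tau$. Then $\tau\cap\sigma_i$ is a proper face of
$\sigma_i$ containing the facet $\sigma_{i-1}$. It therefore equals
$\sigma_{i-1}$, and $z_i$ divides the monomial.

Choose any homogeneous polynomials $A_{ij}$ of degree
$\alpha_j-\deg z_i$ such that
$$
F_j=\sum_{i=1}^{n+1}z_iA_{ij}\qquad(0\le j\le n),
$$
and set $\Delta=\det(A_{ij})\in S_\rho$.

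\begin{theorem}\label{one}
$\Res_F(\Delta)=\pm1$.
\end{theorem}

Our tool is the residue theorem for simple zeros. Let $E_1,\dots,E_n$
cross transversally at a smooth point $\xi$, so that their local
equations $y_1,\dots,y_n$ are coordinates there. For $a$ regular at
$\xi$, the local residue is
$$
\res_\xi\Bigl(a\,\frac{dy_1}{y_1}\wedge\dots\wedge
\frac{dy_n}{y_n}\Bigr)=a(\xi).
$$
It is zero if the form has no pole along one of $E_1,\dots,E_n$.

\begin{resthm}
Let $E_0,\dots,E_n$ be effective divisors with no common point, and let
$\theta$ be a rational $n$-form with poles bounded by their sum. Suppose
that $V=E_1\cap\dots\cap E_n$ is a finite set of smooth points of $X$ at
which $E_1,\dots,E_n$ cross transversally. Then
\begin{equation}\label{rt}
\Tr(\theta;E_0,\dots,E_n)=\pm\sum_{\xi\in V}\res_\xi\theta .
\end{equation}
\end{resthm}

This holds on every normal projective variety, and it expresses the
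normalization of the trace. The \v Cech class of $\theta$ comes, up to
sign, from the class that $\theta$ defines in
$H^n_V(\omega)=\bigoplus_\xi H^n_\xi(\omega)$, and on each summand the
trace is the local residue \cite[Theorem 0.6]{Lip}.

We say that effective Cartier divisors $E_0,\dots,E_n$ are in
\emph{general position} if any $k$ of them cut each torus orbit $O$
transversally in codimension $k$. In particular, they have no common
point on $O$ when $k>\dim O$. Ample classes on $X$ are base point free,
so Bertini's theorem, applied to each orbit, shows that the divisors
$\{F_j=0\}$ are in general position.

The flag of cones gives a flag of orbit closures
$$
X=Y_0\supset Y_1\supset\dots\supset Y_n\supset Y_{n+1}=\emptyset .
$$
Let $Z_i$ be the sum of the invariant prime divisors that contain $Y_i$
but not $Y_{i-1}$. This is the divisor of $z_i$. We have $Z_1=Y_1$ and
$\sum Z_i=\sum D_k$. By \eqref{def}, Theorem \ref{one} is the case
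$r_{ij}=z_iA_{ij}/F_j$ of the following statement. We allow $n=0$, in
which case $X$ is a point, $\dt=1$, and the trace and the local residue
are the identity of $\CC$.

\begin{proposition}\label{ind}
Let $E_0,\dots,E_n$ be in general position. For $1\le i\le n+1$ and
$0\le j\le n$, let $r_{ij}\in H^0(X,\OO(E_j-Z_i))$ be rational functions
such that $\sum_ir_{ij}=1$ for every $j$. Then
$$
\Tr\Bigl(\det(r_{ij})\,\dt\,;\,E_0,\dots,E_n\Bigr)=\pm1 .
$$
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ the matrix is $(1)$.

Let $n\ge1$ and $Y=Y_1$. Let $\mu_j$ be the minor obtained by deleting
the first row and column $j$. Adding the other rows to the first turns
it into $(1,\dots,1)$, so
\begin{equation}\label{expand}
\det(r_{ij})=\mu_0-\mu_1+\dots+(-1)^n\mu_n .
\end{equation}
A factor from row $i$ cancels the pole of $\dt$ along $Z_i$. Hence the
poles of $\det(r_{ij})\dt$ are bounded by $\sum_kE_k$, and those of
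$\mu_j\dt$ are bounded by $Y+\sum_{k\ne j}E_k$.

Choose coordinates on $T$ in which $\sigma_1$ is spanned by the first
basis vector. The union of $T$ and the dense orbit of $Y$ is then the
smooth chart $\CC\times(\CC^*)^{n-1}$, in which $Y=\{t_1=0\}$. Put
$$
V=E_1\cap E_2\cap\dots\cap E_n,\qquad
W=Y\cap E_2\cap\dots\cap E_n .
$$
By general position, both are finite transversal intersections inside
this chart, and $V$ meets neither $Y$ nor $E_0$.

For $j\geq1$ the form $\mu_j\dt$ has no pole along $E_j$, so only the
first term of \eqref{expand} contributes to the local residues on $V$.
Therefore
\begin{equation}\label{chain}
\begin{aligned}
\Tr\Bigl(\det(r_{ij})\dt;E_0,\dots,E_n\Bigr)
&=\pm\sum_{\xi\in V}\res_\xi\Bigl(\mu_0\dt\Bigr)\\
&=\pm\Tr\Bigl(\mu_0\dt;Y,E_1,\dots,E_n\Bigr)\\
&=\pm\sum_{\xi\in W}\res_\xi\Bigl(\mu_0\dt\Bigr).
\end{aligned}
\end{equation}
Each equality is \eqref{rt}, the last with $Y$ and $E_1$ interchanged.

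Now $\dt=\frac{dt_1}{t_1}\wedge\frac{dt'}{t'}$, where $\frac{dt'}{t'}$
is the invariant form of the toric variety $Y$. So the local residue of
$\mu_0\dt$ at a point of $W$ equals that of $\mu_0|_Y\frac{dt'}{t'}$ on
$Y$. By \eqref{rt} on $Y$, the last line of \eqref{chain} is
\begin{equation}\label{down}
\pm\Tr\Bigl(\det(r_{ij}|_Y)_{i\ge2,\,j\ge1}\,\frac{dt'}{t'}\,;\,
E_1|_Y,\dots,E_n|_Y\Bigr).
\end{equation}

It remains to check the hypotheses on $Y$, for the flag
$Y_1\supset\dots\supset Y_{n+1}$. The $E_j|_Y$ are in general position
because the orbits of $Y$ are orbits of $X$. The columns still add up to
$1$ because $r_{1j}|_Y=0$. Finally, let $i\geq2$ and let $D'$ be an
invariant prime divisor of $Y$ containing $Y_i$ but not $Y_{i-1}$. The
cone of $D'$ in $\Sigma$ has two rays, $\sigma_1$ and one other, so
$D'=Y\cap D$ as sets for an invariant prime divisor $D$ of $X$. Since
$Y_{i-1}\subset Y$, the divisor $D$ also contains $Y_i$ but not
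$Y_{i-1}$. Thus $r_{ij}$, as a section of $\OO(E_j)$, vanishes on $D$
and hence on $D'$. By induction, \eqref{down} equals $\pm1$.
\end{proof}

\begin{example}
Let all four polytopes be the octahedron with vertices $\pm e_1$,
$\pm e_2$, $\pm e_3$, as in \cite[Example 2.3]{DK}. No maximal cone is
simplicial. Take the flag given by the triangle $e_1e_2e_3$, the edge
$e_2e_3$ and the vertex $e_3$. Write the dehomogenization of $F_j$ as
$$
f_j=g_j+a_jt_1+b_jt_2+c_jt_3,
$$
where $g_j$ collects the other terms. Column $j$ of $(r_{ij})$ consists
of these four summands divided by $f_j$. The induction passes from $X$
to $\PP^2$, then to $\PP^1$, then to a point. The determinants it meets
are
$$
\begin{vmatrix}a_1&a_2&a_3\\ b_1&b_2&b_3\\ c_1&c_2&c_3\end{vmatrix}
\frac{t_1t_2t_3}{f_1f_2f_3},\qquad
\begin{vmatrix}b_2&b_3\\ c_2&c_3\end{vmatrix}\frac{t_2t_3}{f_2f_3},
\qquad \frac{c_3t_3}{f_3}=1,
$$
where each $f_j$ is truncated to the face in question.
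\end{example}

\section{The Macaulay style formula}\label{formula}

The codimension one theorem is due in this generality to \cite{CoD,DK},
whose Koszul argument we follow. It uses a known vanishing theorem
\cite{Mus}, which we prove by the multiplication trick (compare
\cite{Fuj}).

\begin{lemma}\label{van}
If $L$ is an ample line bundle on $X$, then $H^q(X,\omega\otimes L)=0$
for all $q>0$.
\end{lemma}

\begin{proof}
Write $L=\OO(\sum a_kD_k)$. On the affine chart of a cone $\sigma$, the
sections of $\omega\otimes L$ have as a basis the characters $t^m$ with
$\langle m,\eta_k\rangle>-a_k$ for all $\eta_k\in\sigma$. These
inequalities are unchanged when $m$ and the $a_k$ are multiplied by an
integer $d>0$. So the degree $m$ part of the \v Cech complex of
$\omega\otimes L$ is isomorphic to the degree $dm$ part of that of
$\omega\otimes L^d$. For large $d$ the latter has no higher cohomology,
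by Serre vanishing.
\end{proof}

\begin{theorem}\label{codim}
The subspace $\langle F_0,\dots,F_n\rangle_\rho$ has codimension one in
$S_\rho$.
\end{theorem}

\begin{proof}
The $F_j$ have no common zero, so their Koszul complex is locally split
exact. Tensoring it with $\omega$ gives an exact sequence
$$
0\to\omega\to\KK^0\to\dots\to\KK^n\to0,\qquad
\KK^p=\bigoplus_{|J|=p+1}\omega\otimes
\OO\Bigl(\sum_{j\in J}\alpha_j\Bigr).
$$
By Lemma \ref{van} this resolution computes the cohomology of $\omega$.
On global sections its last map is
$\bigoplus_jS_{\rho-\alpha_j}\to S_\rho$,
$(G_j)\mapsto\sum\pm G_jF_j$. The cokernel of this map is therefore
$H^n(X,\omega)\cong\CC$.
\end{proof}

Let $N$ be the number of monomials of degree $\rho$. Let $\MM$ be the
matrix with $N$ columns whose rows are the coefficient vectors of
$\Delta$ and of all products $x^aF_j$ with $\deg x^a=\rho-\alpha_j$. We
can now prove the main theorem.

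\begin{theorem}[D'Andrea--Khetan]\label{main}
The matrix $\MM$ has rank $N$. Every nonsingular $N\times N$ submatrix
$\tilde\MM$ contains the row of $\Delta$, and for every monomial $h$ of
degree $\rho$,
$$
\Res_F(h)=\pm\frac{\det\tilde\MM_h}{\det\tilde\MM},
$$
where $\tilde\MM_h$ is $\tilde\MM$ without the row of $\Delta$ and the
column of $h$.
\end{theorem}

\begin{proof}
By Theorem \ref{one}, $\Delta$ is not in the ideal of the $F_j$. By
Theorem \ref{codim}, the rows of $\MM$ therefore span $S_\rho$.

Let $v$ be the column vector of the residues of the monomials of degree
$\rho$. The entry of $\MM v$ in the row of $\Delta$ is $\pm1$, and all
other entries are $0$. In particular $v\ne0$, so a square submatrix
without the row of $\Delta$ is singular. If $\tilde\MM$ is any
$N\times N$ submatrix with that row, then $\tilde\MM v=\pm e_\Delta$,
where $e_\Delta$ is the corresponding unit vector. Multiplying by the
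adjugate of $\tilde\MM$ gives
\begin{equation}\label{cramer}
\det(\tilde\MM)\,\Res_F(h)=\pm\det\tilde\MM_h ,
\end{equation}
and the formula follows.
\end{proof}

\begin{corollary}
Let $\tilde\MM$ be nonsingular and let $P\in S_\rho$. Form $\tilde\MM^P$
by replacing the row of $\Delta$ with the coefficients of $P$. Then
$\Res_F(P)=\pm\det\tilde\MM^P/\det\tilde\MM$.
\end{corollary}

\begin{proof}
Write $P$ in the basis given by the rows of $\tilde\MM$. The coefficient
of $\Delta$ is the stated quotient, and the other rows have residue $0$.
\end{proof}

\section{Residues and subresultants}\label{sub}

Let $\mathcal R\in\ZZ[u]$ be the irreducible sparse resultant of
$F_0,\dots,F_n$. Let $\ell$ be the index in $\ZZ^n$ of the lattice
generated by the differences of lattice points within each of the
polytopes of $\alpha_0,\dots,\alpha_n$. As before, let $V\subset T$ be
the set of common zeros of $F_1,\dots,F_n$, and fix homogeneous
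coordinates for each of its points. The Poisson formula
\cite[Theorem 1.1 and \S3]{DS} states that, as a polynomial in $u_0$,
the power $\mathcal R^\ell$ is a nonzero constant times
$\prod_{\xi\in V}F_0(\xi)$.

Delete from $\MM$ the row of $\Delta$ and the column of a monomial $h$.
The \emph{subresultant} $\mathcal S_h$ is the greatest common divisor in
$\ZZ[u]$ of the minors of order $N-1$ of the remaining matrix. This is
one of the two equivalent descriptions in \cite[\S4]{DK}; the other is
as the determinant of a complex.

\begin{theorem}[{\cite[Theorem 5.1]{DK}}]
There is a nonzero $c\in\QQ$ such that, for every monomial $h$ of degree
$\rho$,
$$
\Res_F(h)=\pm\frac{\mathcal S_h}{c\,\mathcal R^\ell}.
$$
\end{theorem}

\begin{proof}
Choose the $A_{ij}$ by assigning each term of $F_j$ to a $z_i$ that
divides it. Then $A_{ij}$ has coefficients in $\ZZ[u_j]$. Let $G\neq0$
be the greatest common divisor of the maximal minors of $\MM$. Equation
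\eqref{cramer} holds for singular submatrices too, so taking greatest
common divisors gives $G\Res_F(h)=\pm\mathcal S_h$. We must show that
$G/\mathcal R^\ell$ is constant. By symmetry, it suffices to show that
it does not depend on $u_0$.

Keep the complex values of $u_1,\dots,u_n$ and treat $u_0$ as variables.
The Koszul complex of $F_1,\dots,F_n$, tensored with
$\omega\otimes\OO(\alpha_0)$, is an exact sequence
$$
0\to\omega\otimes\OO(\alpha_0)\to\dots\to\OO(\rho)\to
\OO(\rho)|_V\to0 .
$$
Indeed, it is locally split away from $V$, and at each point of $V$ the
$F_j$ give local coordinates. By Lemma \ref{van} it remains exact on
global sections. Hence evaluation identifies
$S_\rho/\langle F_1,\dots,F_n\rangle_\rho$ with $\CC^V$.

The remaining rows of $\MM$ are the $x^aF_0$ and $\Delta$. The value of
each at $\xi\in V$ is a constant times $F_0(\xi)$. For $\Delta$ this
follows from \eqref{expand}, which gives
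$$
z_1\Delta\equiv F_0\det(A_{ij})_{i\ge2,\,j\ge1}
\pmod{F_1,\dots,F_n}.
$$
So the $\CC[u_0]$-module presented by $\MM$ is also presented by
$C\cdot\operatorname{diag}(F_0(\xi))_{\xi\in V}$ for a constant matrix
$C$. The ideal of maximal minors is the zeroth Fitting ideal, so it
depends only on the module. Being nonzero, it is generated by
$\prod_\xi F_0(\xi)$. Greatest common divisors are unchanged by
extension of the coefficient field, so as a polynomial in $u_0$, $G$ is
a constant times this product. By the Poisson formula, so is
$\mathcal R^\ell$.
\end{proof}

\end{document}
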